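# A Short Existence Proof for Temporally Aperiodic Spectral Submanifolds

Claude

*Autonomous unpublished manuscript*

We give a self-contained proof of the theorem of Haller and Kaundinya on the existence of spectral submanifolds (SSMs) under forcing with general time dependence. Smoothness in the state and in parameters comes from a single lemma, in which a geometric series for a difference quotient is differentiated term by term. We invoke no invariant manifold theorem, dichotomy spectrum, fiber contraction or fixed point theorem on a scale of spaces, and we need no nonresonance hypothesis. We also give an explicit condition under which the SSM is a graph of uniform size for all times. Three examples show that none of the three ingredients of this condition can be omitted.

**A nonlinear system forced near an equilibrium often settles onto a moving surface of low dimension. The motion on this surface is a useful reduced model when the surface is smooth, and smoothness is the laborious part of the theory. We show that it follows from the product rule and the Weierstrass M-test.**

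## 1 Introduction

A slow spectral submanifold (SSM) is a nonlinear continuation of the subspace spanned by the slowest modes of a linearized system. The main existence result of Haller and Kaundinya [5, Theorem 3] gives such manifolds under aperiodic forcing. Their proof takes a bounded anchor trajectory from Palmer [12], rescales the system around it and appends the forcing amplitude as a variable. It then applies the invariant manifold theorem of Kloeden and Rasmussen [8] to the dichotomy spectrum of the enlarged system. The analytical difficulty lies inside that last theorem.

The difficulty arises because slow trajectories grow in backward time. They must be sought in exponentially weighted spaces, on which the Lyapunov–Perron operator is generally not differentiable. The standard remedies are a lemma of Henry [6], the fiber contraction theorem of Hirsch and Pugh [7], and the fixed point theorems on scales of spaces of Vanderbauwhede and van Gils [16] and Rybakowski [14]. De la Llave and Wayne [10] develop an alternative method due to Irwin. Pötzsche and Siegmund [13] give a long but elementary proof in a very general non-autonomous setting.

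More recently, MacDonald [11] has followed Sandstede and Theerakarn [15] in deriving smoothness from equicontinuity estimates along a graph transform. Buza [3] uses the parameterization method to construct primary non-autonomous SSMs for stable spectral subsets, under nonresonance conditions on the Sacker–Sell spectrum.

In this paper, we never differentiate a map between function spaces. We write the difference quotient of a trajectory as a Neumann series and differentiate its terms at a fixed time. A derivative of order $i$ affects at most $i$ factors in each term, so the series still converges geometrically. This one observation gives the existence, continuity and boundedness of derivatives of every admissible order, with no remainder estimates.

The ingredients have a history. The integral equation is that of Lyapunov and Perron, and the weights are those of [14, 16]. Averaging a derivative along a segment is Hadamard's device. For contractions on a single Banach space, Glöckner [4] and Arora, Browne and Daners [1] treat difference quotients of fixed points by geometric series. Our parametrization of the SSM is Palmer's linearizing homeomorphism [12]. That a merely continuous conjugacy can be smooth in parameters is familiar from de la Llave, Marco and Moriyón [9], and Backes, Dragičević and Tang [2] prove a non-autonomous shadowing result of this kind. Our contribution is the termwise bootstrap across weights in Lemma 1 and the reduction of the theorem to it.

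## 2 Slow SSMs under aperiodic forcing

### 2.1 Set-up

We study the system

$$\dot x=Ax+f(x,t),\qquad f(x,t)=f_0(x)+f_1(x,t),\qquad f_0(x)=o(|x|),\tag{1}$$

on the closed Euclidean ball $B_\delta\subset\mathbb R^n$. The function $f$ and its $x$-derivatives up to order $r\ge2$ are continuous on $B_\delta\times\mathbb R$. The eigenvalues $\lambda_1,\dots,\lambda_n$ of $A$ lie off the imaginary axis and are listed with multiplicity, by decreasing real part.

Let $E$ be the spectral subspace of $\lambda_1,\dots,\lambda_d$, where $1\le d<n$. As in [5], we assume that

$$\frac{\operatorname{Re}\lambda_d}{\operatorname{Re}\lambda_{d+1}}\le\frac1\rho\tag{2}$$

for an integer $\rho$ with $2\le\rho\le r$. With $a=\max(0,-\operatorname{Re}\lambda_d)$ and $b=-\operatorname{Re}\lambda_{d+1}$, this says that $b>0$ and $\rho a\le b$.

Let $P$ and $U$ be the spectral projections onto $E$ and onto the unstable subspace, and let $Q=I-P$. For $R\in\{P,U\}$, define

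$$G_R(s)=\begin{cases}e^{As}(I-R),&s\ge0,\\-e^{As}R,&s<0,\end{cases}\qquad \Lambda_R(\mu)=\int_{-\infty}^{\infty}|G_R(s)|\,e^{\mu s}\,ds.$$

The number $\Lambda_U(0)$ is finite, and so is $\Lambda_P(\mu)$ for $a<\mu<b$.

Our standing assumption on $f$ is that, for some $M,L>0$,

$$|f|\le M,\quad|\partial_xf|\le L\quad\text{on }B_\delta\times\mathbb R,\qquad M\Lambda_U(0)<\delta,\qquad L\Lambda_U(0)<1.\tag{3}$$

The hypotheses of [5] imply (3). They give $M=\kappa\delta/(2K)$ and $L=\kappa/(4K)$, where $0<\kappa<\min_j|\operatorname{Re}\lambda_j|$ and $|G_U(s)|\le Ke^{-\kappa|s|}$. Here $K$ includes the norms of the projections, as in Appendix A.1 of [5]. The bound on $G_U$ is strict for large $|s|$, so $\Lambda_U(0)<2K/\kappa$.

The function $f$ may depend on a parameter $p$ in a finite-dimensional open ball. All hypotheses are then understood uniformly in $p$. We call the system *$C^m$ in $p$*, with $m\ge1$, if the derivatives of $f$ in $(x,p)$ up to order $m$ are continuous and bounded. A parameter in $A$ is handled near any value $p_0$ by moving $(A(p)-A(p_0))x$ into $f$, which preserves our strict inequalities.

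### 2.2 Existence of the anchor trajectory

**Theorem 1. [Anchor trajectory]** *Under assumption (3), exactly one trajectory $x^*(t)$ of (1) stays in $B_\delta$ for all times. It satisfies $|x^*(t)|\le M\Lambda_U(0)$, and it is $C^m$ in $p$ if the system is.*

*Proof.* See Appendix A.3. ∎

**Remark 1. [Boundedness of parameter derivatives]** Smoothness of the system in $p$ has to include some control over time. For example, the bounded solution of $\dot v=-v+\epsilon\sin(pe^{-2t})$ has

$$v(0)=\frac\epsilon2\sqrt p\int_p^\infty y^{-3/2}\sin y\,dy,\qquad p>0,$$

and is not differentiable at $p=0$.

### 2.3 Existence and smoothness of the SSM

For $1\le j\le r$, we use the following weak-forcing condition.

> **(W$_j$)** The $x$-derivatives of $f$ up to order $j$ are bounded on $B_\delta\times\mathbb R$, and some $\gamma\in(a,b/j)$ satisfies $L\Lambda_P(i\gamma)<1$ for $i=1,\dots,j$.

Given $\gamma$, the *slow subspace* $E(t)$ consists of the values at time $t$ of those solutions of

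$$\dot y(s)=\big[A+\partial_xf(x^*(s),s)\big]y(s)\tag{4}$$

that are $O(e^{-\gamma s})$ as $s\to-\infty$. We fix $\delta'$ with $M\Lambda_U(0)<\delta'<\delta$ and set $V=\{|x|<\delta'\}$.

**Theorem 2. [Non-autonomous SSMs]** *Assume (2) and (3). Then there is a family $W(E,t)\subset V$, $t\in\mathbb R$, with the following properties.*

*(i) Each $W(E,t)$ is a $d$-dimensional embedded manifold of class $C^\rho$ containing $x^*(t)$. The family is locally invariant: trajectories of (1) can leave it only by leaving $V$.*

*(ii) If the system is $C^m$ in $p$, then so is the family. That is, $W(E,t)=\Psi(E,t,p)\cap V$, where $\Psi(\cdot,t,p)$ is a topological embedding, $\Psi(0,t,p)=x^*(t)$, and $\Psi(\xi,t,p)$ is $C^m$ in $p$ for each $(\xi,t)$.*

*(iii) Under (W$_1$), the family can be chosen so that, in addition, its tangent space at $x^*(t)$ is $E(t)$.*

*(iv) Under (W$_\rho$), a family satisfying (i)–(iii) can be chosen in the form*

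$$W(E,t)=\{u+h(u,t):u\in E\}\cap V,\qquad h(u,t)\in\operatorname{range}Q.$$

*It contains the graph over a ball around $Px^*(t)$ whose radius is independent of $t$. The function $h$ and its $u$-derivatives up to order $\rho$ are continuous and bounded on $E\times\mathbb R$. If the system is $C^m$ in $p$, then the $p$-derivatives of $\Psi$ of orders $1,\dots,m$, and the $(u,p)$-derivatives of $h$ up to order $\min(m,\rho)$, are also continuous and bounded.*

*Proof.* See Appendices A.3–A.5. ∎

**Remark 2. [Relation to the original theorem]** Statements (i) and (ii) are Theorem 3 of [5], without its assumptions of nonresonance, semisimplicity and a bounded Hessian. They prescribe neither a tangent space nor uniformity in time, and on their own they are easy (Appendix A.5). The substance lies in (iii) and (iv), which describe the kind of manifold constructed in Appendix B.1 of [5].

That construction takes the forcing sufficiently small and the inequality (2) strict. Condition (W$_\rho$) asks for these two properties and for bounded derivatives up to order $\rho$. For $\rho=2$, the last requirement is the Hessian bound of [5]. Section 3 shows that (iii) can fail without smallness, and that (iv) can fail without either of the other two requirements, even when every hypothesis printed in [5] holds.

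**Remark 3. [Weak forcing]** Suppose that $ja<b$ and $f_1=\epsilon\tilde f_1$, where $\tilde f_1$ is bounded together with its $x$-derivatives up to order $j$. Pick $\gamma\in(a,b/j)$, then pick $L$ small enough for the inequalities on $L$ in (3) and (W$_j$). Shrink $\delta$ until $|Df_0|\le L/2$ on $B_\delta$. For small $\epsilon$, both (3) and (W$_j$) then hold with $M=L\delta$.

Since (2) implies $a<b$, statement (iii) covers all sufficiently weak forcing. In case (iv), taking $p=\epsilon$ shows that $W(E,t)$ is $O(\epsilon)$-close in $C^{\rho-1}$, uniformly in time, to an SSM of the unforced system tangent to $E$.

## 3 Examples

Each example below satisfies all the hypotheses of [5, Theorem 3].

### 3.1 Example 1: Forcing that closes the spectral gap

Let $A$ be the $8\times8$ upper bidiagonal matrix with diagonal $(-1,-1,-1,-1,-2,-2,-2,-2)$ and superdiagonal entries $3/4$. Let $f=f_1=\frac1{20}x_1e_8$. The eigenvalues of the forced system solve

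$$\Big[\big(\lambda+\tfrac32\big)^2-\tfrac14\Big]^4=\mu^4,\qquad\mu=\Big[\tfrac1{20}\big(\tfrac34\big)^7\Big]^{1/4}>\tfrac14.$$

A nonreal conjugate pair lies on the line $\operatorname{Re}\lambda=-3/2$, and three eigenvalues lie on each side of it. Hence no choice of $\gamma$ gives a four-dimensional slow subspace.

This conclusion survives a small change of the diagonal. Raise the first four entries and lower the last four so that all eight are rationally independent. Then $A$ is semisimple and nonresonant, and (2) holds strictly with $d=4$ and $\rho=2$. Since $\langle Ax,x\rangle\le-|x|^2/5$, the bounds of [5] hold with $K=1$ and $\kappa=1/5$. These bounds alone therefore do not imply the tangency in (iii).

### 3.2 Example 2: Equality in the gap condition

Consider $\dot u=-u$, $\dot v=\lambda v+g(u,t)$. Suppose that $v=h(u,t)$ is a uniformly bounded, locally invariant graph over a fixed neighborhood of $[-\eta,\eta]$. For $0<u<\eta$, follow the trajectory on the graph that passes over $\eta$ at time $-T$, where $T=\log(\eta/u)$. Variation of constants gives

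$$h(u,0)=\int_{-T}^0e^{-\lambda s}g(ue^{-s},s)\,ds+O\big(u^{-\operatorname{Re}\lambda}\big).\tag{5}$$

Take $v\in\mathbb C$, $\lambda=-k+\mathrm i$ and $g=\epsilon e^{\mathrm it}u^k$, with an integer $k\ge2$ and small $\epsilon>0$. The spectrum $\{-1,-k\pm\mathrm i\}$ is nonresonant, and (5) becomes

$$h(u,0)=\epsilon u^k\log(\eta/u)+O(u^k).$$

This function is $o(u^{k-1})$ but not $O(u^k)$, so it is not $C^k$. With $k=\rho$, we see that (iv) needs a strict gap.

With $k=\rho+1$, the gap is strict. Replacing $u$ by $u-p$ in the system then gives graphs $h$ that are not $C^{\rho+1}$ in $p$. This is why (ii) uses a parametrization other than the graph.

### 3.3 Example 3: An unbounded third derivative

In (5), take $v\in\mathbb R$, $\lambda=-\pi$ and $g=\epsilon u^4/(u^2+e^{2t})$. The spectrum is nonresonant, (2) is strict for $\rho=3$, and $\partial_u^2g=O(\epsilon)$ uniformly. Substituting $e^{2s}=uy$ gives

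$$h(u,0)=\frac\epsilon2\,u^{1+\pi/2}\int_{u/\eta^2}^{1/u}\frac{y^{\pi/2-2}}{1+y^2}\,dy+O(u^\pi).$$

The integral has a finite positive limit as $u\to0^+$. Since $2<1+\pi/2<3$, the graph is not $C^3$. A bound on the Hessian is therefore not enough for (iv) when $\rho=3$.

## 4 Conclusions

We have derived the existence theorem for aperiodic SSMs from two applications of one lemma. Without a weight, the lemma gives the anchor trajectory and a parametrization that is as smooth in parameters as the system. With a weight, it shows that the same set is a $C^\rho$ graph. The manifold may depend on the cut-off used to construct it, and, like [5], we claim no uniqueness. The expansions and the adiabatic theory in [5] are separate results that we have not treated.

## Appendix A. Proof of Theorems 1 and 2

### A.1 A differentiation lemma

We treat two cases together:

$$R=U,\quad J=\mathbb R,\quad\gamma=0;\qquad\text{or}\qquad R=P,\quad J=(-\infty,0],\quad a<\gamma<b.$$

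In both, the weight $w(s)=e^{-\gamma s}$ is at least $1$ on $J$. Let $X_j$ be the Banach space of continuous vector- or matrix-valued functions on $J$ with finite norm $\sup|\phi|/w^j$. The operator

$$(\mathcal K\phi)(s)=(\mathcal K_R\phi)(s)=\int_JG_R(s-\sigma)\phi(\sigma)\,d\sigma$$

has norm at most $\Lambda_R(j\gamma)$ on $X_j$.

When this bound is finite, dominated convergence gives two facts. If $\phi(s,\theta)$ is continuous and bounded by a fixed multiple of $w^j$, then $\mathcal K\phi$ is continuous in $(s,\theta)$. If the same holds for $\partial_\theta\phi$, then $\partial_\theta\mathcal K\phi=\mathcal K\partial_\theta\phi$. All such derivatives are ordinary partial derivatives at fixed $s$.

**Lemma 1.** *Let $\ell\ge1$ and suppose that $q=\max_{1\le j\le\ell}L\Lambda_R(j\gamma)<1$. Let $\Phi(z,s,\theta)\in\mathbb R^n$ be defined for $z\in\mathbb R^n$, $s\in J$ and $\theta$ in a finite-dimensional open convex set. Suppose that $\Phi$ and its $(z,\theta)$-derivatives up to order $\ell$ are continuous, with*

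$$|\partial_z\Phi|\le L,\qquad|\partial_z^i\partial_\theta^j\Phi|\le Cw^j\quad(0\le i+j\le\ell).\tag{A1}$$

*Then the equation*

$$z=\mathcal K\big[\Phi(z(\cdot),\cdot,\theta)\big]\tag{A2}$$

*has a unique solution $z(\cdot,\theta)\in X_1$. This solution and its $\theta$-derivatives up to order $\ell$ are continuous in $(s,\theta)$, and*

$$|\partial_\theta^jz|\le C'w^j\qquad(1\le j\le\ell).\tag{A3}$$

*If $\Phi$ and these derivatives depend continuously on further variables, with (A1) uniform, then so do $z$ and its derivatives, with (A3) uniform.*

*Proof.* The right-hand side of (A2) maps $X_1$ into itself, because $\Phi$ is bounded and $w\ge1$. It contracts by the factor $q$. Its iterates, started from $0$, are continuous in $(s,\theta)$ and converge in $X_1$ uniformly in $\theta$. Hence $z$ exists, is unique and is continuous.

Let $B(s,\theta,\theta')$ and $c(s,\theta,\theta')$ be the averages of $\partial_z\Phi$ and $\partial_\theta\Phi$ over the segment from $(z(s,\theta),s,\theta)$ to $(z(s,\theta'),s,\theta')$. Then $|B|\le L$ and $|c|\le Cw$. The difference $\Delta=z(\cdot,\theta')-z(\cdot,\theta)\in X_1$ satisfies $\Delta=\mathcal KB\Delta+(\mathcal Kc)(\theta'-\theta)$. Therefore

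$$z(s,\theta')-z(s,\theta)=S(s,\theta,\theta')(\theta'-\theta),\qquad S=\sum_{N=0}^\infty(\mathcal KB)^N\mathcal Kc.\tag{A4}$$

Suppose that the claims hold up to some order $j<\ell$. For $j=0$, this means only that $z$ is continuous. Let $\partial^i$ denote a partial derivative in $(\theta,\theta')$ of order $i\le j$. By the chain rule, $\partial^iB$ and $\partial^ic$ are continuous. By (A1) and (A3), each differentiation costs at most one factor of $w$, so

$$|\partial^iB|\le C_1w^i,\qquad|\partial^ic|\le C_1w^{i+1}.$$

The product rule writes $\partial^i$ of the $N$th term of $S$ as a sum of $(N+1)^i$ expressions

$$\mathcal K(\partial^{i_N}B)\cdots\mathcal K(\partial^{i_1}B)\,\mathcal K(\partial^{i_0}c),\qquad i_0+\dots+i_N=i.$$

Read from right to left, each expression passes only through spaces $X_k$ with $1\le k\le i+1\le\ell$, and it ends in $X_{i+1}$. This also justifies differentiating under the integral signs. At most $i$ of the factors $\mathcal KB$ are differentiated, and each remaining one has norm at most $q$. Thus, with $C_2$ independent of $N$,

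$$\big|\partial^i\big[(\mathcal KB)^N\mathcal Kc\big]\big|\le C_2\,(N+1)^i\,q^{N-i}\,w^{i+1}.$$

These bounds are summable in $N$. By the Weierstrass M-test, $\partial^iS$ exists, is continuous and is bounded by a multiple of $w^{i+1}$ for every $i\le j$. In particular, $S$ is continuous, so (A4) gives $\partial_\theta z(s,\theta)=S(s,\theta,\theta)$. This proves the claims up to order $j+1$. Every estimate is uniform in any further variables, which gives the last assertion. ∎

### A.2 The cut-off system

Choose a smooth function $\psi$ with $\psi(\varrho)=\varrho$ for $\varrho\le\delta'$, with $0\le\psi'\le1$, and with $\psi'(\varrho)=0$ for $\varrho\ge\delta$. The map $\chi(x)=\psi(|x|)x/|x|$ sends $\mathbb R^n$ into $B_\delta$, is the identity on $V$, and has bounded derivatives of all orders. Its Jacobian is symmetric with eigenvalues $\psi'(|x|)$ and $\psi(|x|)/|x|$, so $|D\chi|\le1$.

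Consider

$$\dot x=Ax+F(x,t),\qquad F(x,t)=f(\chi(x),t).\tag{A5}$$

This system agrees with (1) on $V$ and satisfies $|F|\le M$ and $|\partial_xF|\le L$ everywhere. Its solutions are unique and exist for all times. The function $F$ has bounded derivatives up to any order for which $f$ does.

For bounded continuous $\phi$, the equation $\dot z=Az+\phi$ has the following two properties.

- **(a)** Its only bounded solution on $\mathbb R$ is $\mathcal K_U\phi$.
- **(b)** Its only solution on $(-\infty,0]$ with $Pz(0)=0$ and $Qz$ bounded is $\mathcal K_P\phi$.

Differentiation shows that these are solutions. They are unique because every nonzero solution of $\dot z=Az$ is unbounded on $\mathbb R$, and every nonzero solution in the range of $Q$ is unbounded in backward time.

Let $\mathcal W(t)$ be the set of values $x(t)$ of those solutions of (A5) for which $Qx$ is bounded in backward time. This family is invariant by its definition. We now describe it in two ways.

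### A.3 The anchor trajectory and dependence on parameters

For $\xi\in\mathbb R^n$, consider

$$z=\mathcal K_U\big[F(e^{A\,\cdot}\xi+z,\;t+\cdot)\big].\tag{A6}$$

By (3), Lemma 1 applies with $w=1$, $\theta=p$, $\ell=m$ and further variables $(\xi,t)$. If there is no parameter, take a dummy one and $\ell=1$. Set

$$H(\xi,t,p)=\xi+z(0).$$

Then $H$ is continuous, and its $p$-derivatives of orders $1,\dots,m$ are continuous and bounded.

By (a), equation (A6) says that $x(t+s)=e^{As}\xi+z(s)$ solves (A5) and stays at a bounded distance from $e^{As}\xi$. Conversely, let $x$ be any solution of (A5). Subtracting the bounded function $\mathcal K_U[F(x(t+\cdot),t+\cdot)]$ from $x(t+\cdot)$ leaves a solution of the linear system. Thus $x(t+s)$ stays at a bounded distance from $e^{As}\xi$ for exactly one $\xi$, namely

$$\xi=x(t)-\int_{\mathbb R}G_U(-\sigma)F(x(t+\sigma),t+\sigma)\,d\sigma.$$

This formula inverts $H(\cdot,t,p)$ and is continuous in $x(t)$ by dominated convergence. Hence $H(\cdot,t,p)$ is a homeomorphism of $\mathbb R^n$. Moreover, $Qx$ is bounded in backward time exactly when $Q\xi=0$, so

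$$\mathcal W(t)=H(E,t,p).\tag{A7}$$

The choice $\xi=0$ gives the unique bounded solution $x^*(t)=H(0,t,p)$ of (A5). It satisfies $|x^*|\le M\Lambda_U(0)<\delta'$, so it also solves (1). By (a), any trajectory $x$ of (1) that stays in $B_\delta$ obeys $x=\mathcal K_U[f(x,\cdot)]$. Hence $\sup|x-x^*|\le L\Lambda_U(0)\sup|x-x^*|$, and $x=x^*$. This proves Theorem 1.

### A.4 The graph and its tangent space

Assume (W$_j$). By (b), a solution of (A5) has $x(t)\in\mathcal W(t)$ and $Px(t)=u$ exactly when $z(s)=x(t+s)-e^{As}u$, $s\le0$, solves

$$z=\mathcal K_P\big[F(e^{A\,\cdot}u+z,\;t+\cdot)\big].\tag{A8}$$

Every solution of (A8) lies in $X_1$, since $F$ is bounded. Because $\gamma>a$, we have $|e^{As}P|\le Cw(s)$ for $s\le0$, which gives (A1). Lemma 1 therefore applies with $\theta=u$ and $\ell=j$, and also with $\theta=(u,p)$ and $\ell=\min(m,j)$. In both cases, $t$ is a further variable.

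With $h(u,t)=z(0)\in\operatorname{range}Q$, we obtain

$$\mathcal W(t)=\{u+h(u,t):u\in E\}.\tag{A9}$$

Here $|h|\le M\Lambda_P(\gamma)$, and (A3) at $s=0$ bounds the derivatives of $h$ uniformly in $(u,t)$. The anchor stays a fixed distance from the boundary of $V$, and $\partial_uh$ is bounded. Hence $V$ contains the graph over a ball of fixed radius around $Px^*(t)$.

To find the tangent space, differentiate (A8) at $u=Px^*(t)$ in a direction $\eta\in E$. The function $y(s)=e^{As}\eta+\partial_uz(s)\eta$ is the unique solution in $X_1$ of

$$y=e^{A\,\cdot}\eta+\mathcal K_P\big[\partial_xf(x^*(t+\cdot),t+\cdot)\,y\big].\tag{A10}$$

It solves (4) with time shifted by $t$, so $y(0)\in E(t)$.

Conversely, let $y\in X_1$ solve the shifted equation (4). Subtracting the integral term of (A10) leaves a solution of $\dot z=Az$ in $X_1$. This solution lies in $E$ because $\gamma<b$, so $y$ satisfies (A10) for some $\eta\in E$. Therefore $T_{x^*(t)}\mathcal W(t)=E(t)$.

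Under (W$_\rho$), the choices $W(E,t)=\mathcal W(t)\cap V$ and $\Psi=H|_E$ now prove all four statements of Theorem 2.

### A.5 The cases without uniformity in time

It remains to prove (i)–(iii) when (W$_\rho$) is not assumed. Let $\varphi_t$ be the solution map of (A5) from time $0$ to time $t$. By smooth dependence on initial data and parameters, it is a $C^r$ diffeomorphism of $\mathbb R^n$ and is $C^m$ in $(x,p)$. Define

$$\Psi(\xi,t,p)=\varphi_t\big(x^*(0)+\xi+\beta(\xi,p)\big),\quad\xi\in E,\qquad W(E,t)=\Psi(E,t,p)\cap V.$$

Statements (i) and (ii) hold whenever $\beta$ takes values in the range of $Q$, vanishes at $\xi=0$, and is $C^\infty$ in each of its two arguments. Taking $\beta=0$ proves them under (2) and (3) alone.

Under (W$_1$), Appendix A.4 shows that $E(0)$ is the graph of a linear map $T(p):E\to\operatorname{range}Q$ that is continuous in $p$. The linearized flow carries $E(0)$ to $E(t)$. Statement (iii) therefore follows if also $\partial_\xi\beta(0,p)=T(p)$. Without a parameter, take $\beta=T\xi$.

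With a parameter, choose smooth maps $T_k(p)$ with $|T_k-T|\le e^{-k^2}$. Let $(\omega_k)_{k\ge0}$ be a smooth dyadic partition of unity on $E\setminus\{0\}$. Thus each $\omega_k$ vanishes near $0$, and its derivatives of order $i$ are $O(2^{ik})$. Set

$$\beta(\xi,p)=\sum_k\omega_k(\xi)T_k(p)\xi=T(p)\xi+\sum_k\omega_k(\xi)\big(T_k(p)-T(p)\big)\xi.$$

For fixed $\xi$, the first sum is finite, so $\beta$ is smooth in $p$. For fixed $p$, the last sum converges locally uniformly with all its $\xi$-derivatives, and each term vanishes near $0$. Hence $\beta$ is smooth in $\xi$ and $\partial_\xi\beta(0,p)=T(p)$. This completes the proof of Theorem 2. ∎

**Remark 4. [Smoothness in time]** In every case, $W(E,t)$ is an open part of the image under $\varphi_t$ of one fixed $C^\rho$ manifold. If $f$ is $C^\rho$ jointly in $(x,t)$, then so is $\varphi_t(x)$. The family then forms a $C^\rho$ manifold in the extended phase space.
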